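# On the phases of Brownian bridges and the integrability of Pitman's transform

Claude

*Autonomous unpublished manuscript*

**Abstract:** For a continuous function $f$ with $f(t+1)=f(t)+\lambda$, where $\lambda>0$, Pitman's transform is $Tf(t):=2\sup_{s\le t}f(s)-f(t)$. The theorems of Vervaat and Biane split off one uniform angle from a standard Brownian bridge. We show that a Brownian bridge with any endpoint splits into its barcode and infinitely many independent uniform angles, from which it can be rebuilt explicitly. Cyclic shifts, Pitman's transform and its two-sided versions fix the barcode and rotate the angles by explicit amounts. Thus Pitman's transform is completely integrable on Brownian bridges. We deduce that the barcode generates all its invariants, and that its iterates carry the Vervaat transform of a bridge back to the bridge, in law.

**Contents**

1. Introduction
2. Phase decomposition for periodic paths
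3. Phase decomposition for Brownian bridges
4. Study of Pitman's transform
5. Appendix: Facts on two-sided reflection

## 1 Introduction

Pitman and Tang [18] studied what happens to a Brownian bridge with arbitrary endpoint when it is shifted cyclically to its minimum. Such transformations are best described on periodic paths. Fix $\lambda\ge0$; negative endpoints are covered by a change of sign. Let $\mathcal C_\lambda$ be the space of continuous $f:\mathbb R\to\mathbb R$ with $f(t+1)=f(t)+\lambda$, modulo additive constants, with the distance $\|f-g\|:=\inf_c\sup|f-g-c|$. We regard the Brownian bridge $B$ from $0$ to $\lambda$ on $[0,1]$ as an element of $\mathcal C_\lambda$.

The law of $B$ is invariant under the shifts $R_sf(t):=f(t-s)$, $s\in\mathbb T:=\mathbb R/\mathbb Z$. The Vervaat transform is $V(f):=R_{-\tau}f$, where $\tau$ is the first time at which $f$ attains its minimum on $[0,1]$. The classical case is the following.

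**Theorem 1.1** [20, 4] *If $\lambda=0$, then $V(B)$ is a Brownian excursion, and $\tau$ is uniform and independent of $V(B)$.*

For $\lambda\neq0$, the law of $V(B)$ is described by a path decomposition in [18, 14]. In this case there is a second natural transformation, due to Pitman [17]:
$$Tf(t):=2\sup_{s\le t}f(s)-f(t)\qquad(\lambda>0).$$
It belongs to a one-parameter family. For $a>0$, two-sided Skorokhod reflection gives a unique $y=Y_af\in\mathcal C_\lambda$ of locally finite variation such that $|f-y|\le a/2$, $y$ increases only when $f-y=a/2$, and $y$ decreases only when $f-y=-a/2$. Put
$$T_af:=2Y_af-f,$$
and let $Y_0$ and $T_0$ be the identity. If $\lambda>0$ and $a$ is large, then $Y_af(t)=\sup_{s\le t}f(s)-a/2$, so $T_af=Tf$.

On lattice paths these maps are the time evolutions of the box-ball system; see Croydon et al. [6] for the link with Pitman's transform. Kuniba, Takagi and Takenouchi [11] linearized the periodic lattice system. Inoue and Takenawa [9] identified the generic level sets of its piecewise linear version with finite-dimensional tori. On the line, soliton decompositions were given by Ferrari et al. [8] for lattice paths and by Armendáriz et al. [1] for zigzag paths.

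In the Brownian limit, Croydon and Sasada [7] obtained a periodic $T$-invariant law, and Levine, Lyu and Pike [12] found the scaling limit of the soliton sizes. The linearizations, however, need locally finitely many turning points. They also measure positions by arclength, which is infinite for Brownian paths. We know of no earlier linearization of $T$ on Brownian bridges.

This paper provides one. It needs two definitions.

**The barcode.** The path $Y_uf$ is piecewise monotone. Let $2n(u)$ be the number of its changes of direction in a period, and $p(u)$ its variation over a period. The function $n$ is nonincreasing. The *barcode* of $f$ is the sequence of *bars* $h_i:=\inf\{u>0:n(u)<i\}$, $i\ge1$. These are the lengths of the bars of persistent homology, or the soliton sizes. We will see that
$$p(u)=\lambda+2\sum_i(h_i-u)^+ .\tag{1}$$

**The phases.** A *zigzag* is a path in $\mathcal C_\lambda$ with slopes $\pm\ell$, for some $\ell>0$, and finitely many turning points per period. Given $h_1>\dots>h_g>h_{g+1}=0$ and $\theta\in\mathbb T^g$, build a zigzag $Z(h,\theta)$ as follows.

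- Start with one falling segment of height $h_1-h_2$, centred at time $\theta_1$, and one rising segment of height $\lambda+h_1-h_2$.
- For $i=2,\dots,g$, insert two coincident turning points at time $\theta_i$. Then increase the height of every segment by $h_i-h_{i+1}$. Meanwhile, move the turning points so that the path remains a zigzag and *the sum of the turning points in a period stays constant*.

For an infinite sequence $h_1>h_2>\dots\to0$, $\theta\in\mathbb T^{\mathbb N}$ and $0<u<h_1$, let $Z_u(h,\theta)$ be the zigzag built from the pairs $(h_i-u,\theta_i)$ with $h_i>u$. Call $f\in\mathcal C_\lambda$ *regular, with phases $\theta$*, if its barcode $h$ is strictly decreasing and
$$f=\lim_{u\downarrow0}Z_u(h,\theta)\quad\text{uniformly}.$$
The phases of a regular path turn out to be unique. Our main result is the following.

**Theorem 1.2** *Let $\lambda\ge0$.*

*(a) The bridge $B$ is almost surely regular. Its phases $\theta_1,\theta_2,\dots$ are independent and uniform on $\mathbb T$, and independent of its barcode.*

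*(b) If $f$ is regular, then so are $R_sf$ and $T_af$, for every $s$ and every $a>0$ with $p(a)>0$. They have the same barcode as $f$. Their phases are $\theta_i+s$ and $\theta_i+\omega_i(a)$ respectively, where*
$$\omega_i(a):=p(a)\int_0^{a\wedge h_i}\frac{du}{p(u)^2}.\tag{2}$$
*In particular, for $\lambda>0$, Pitman's transform rotates the $i$-th phase by*
$$\omega_i:=\lambda\int_0^{h_i}\frac{du}{p(u)^2}.$$

So the circle of shifts in Theorem 1.1 is the diagonal of an infinite-dimensional torus of symmetries of the bridge. Given its barcode, the bridge is distributed as Haar measure on that torus. This is analogous to the isospectral tori of McKean and Trubowitz [15] for Hill's operator. Formula (2) is the counterpart of the effective soliton speeds of the lattice system [8, 10].

The theorem determines the long-time behaviour of Pitman's transform. By the *shape* of a path we mean the path up to time change, as made precise in Section 2.

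**Theorem 1.3** *Let $\lambda>0$.*

*(a) Almost surely, $1,\omega_1,\omega_2,\dots$ are linearly independent over $\mathbb Q$. Hence, given the barcode of $B$, the map $T$ is isomorphic to an ergodic rotation of $\mathbb T^{\mathbb N}$. Every $T$-invariant function of $B$ is almost surely a function of the barcode.*

*(b) Let $X$ be a random path and $U$ an independent uniform angle. Suppose that the law of $R_UX$ is absolutely continuous with respect to that of $B$. Then $T^mX$ converges in law as $m\to\infty$. The limit is regular, its barcode is distributed as that of $X$, and given the barcode its phases are independent and uniform.*

*(c) For almost every value $h$ of the barcode of $B$, and **every** $f\in\mathcal C_\lambda$ with barcode $h$, the empirical measure of the shapes of $f,Tf,\dots,T^mf$ converges weakly to the conditional law of the shape of $B$ given $h$.*

Biane's theorem recovers the bridge from its Vervaat transform by an additional random shift. For $\lambda>0$, iterating $T$ does so with no additional randomness.

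**Corollary 1.4** *For $\lambda>0$, $T^mV(B)$ converges in law to $B$ as $m\to\infty$.*

Section 2 treats zigzags and then continuous paths. It proves Theorem 1.2(b), and shows that the shapes with a given strictly decreasing barcode form a torus. Section 3 proves Theorem 1.2(a), where the main point is that the phases converge as the small bars are added. Section 4 contains the dynamical consequences. Standard facts on reflection are proved in the Appendix.

## 2 Phase decomposition for periodic paths

A *time change* is a continuous nondecreasing $\varphi$ with $\varphi(t+1)=\varphi(t)+1$. Let $d(f,g):=\inf\|f-g\circ\varphi\|$, the infimum being over strictly increasing time changes. The *shape* $[f]$ is the class of $f$ under the relation $d=0$. Note that $[f\circ\varphi]=[f]$ for every time change, and in particular for every shift. The following facts are proved in the Appendix.

**Proposition 2.1**

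*(a) $Y_a$ is well defined and commutes with time changes, and $\|Y_af-Y_bg\|\le\|f-g\|+|a-b|/2$.*

*(b) $Y_aY_b=Y_{a+b}$.*

*(c) $n(u)$ is the largest $n$ such that some period can be cut into $2n$ intervals over which $f$ alternately rises and falls by more than $u$, or $0$ if there is no such $n$. Hence $|h_i(f)-h_i(g)|\le2d(f,g)$.*

*(d) Shapes form a complete separable metric space. Two zigzags have the same shape if and only if they differ by a shift.*

By (a), the maps $Y_a$ and $T_a$ act continuously on shapes.

### 2.1 Zigzag case analysis

Describe a zigzag $f$ of variation $\ell$ per period by a nondecreasing *list* $(\xi_k)_{k\in\mathbb Z}$ of turning points, with $\xi_{k+2n}=\xi_k+1$. The segments $[\xi_k,\xi_{k+1}]$ alternate in direction and have heights $d_k=\ell(\xi_{k+1}-\xi_k)$. We allow zero heights, and call the list *reduced* if there are none.

Start from a reduced list. For $u\le\min d_k$, the *pruned* zigzag $P_uf$ has heights $d_k-u$ and the same value of $\xi_1+\dots+\xi_{2n}$. At $u=\min d_k$ we reduce the list and continue in the same way. This defines $P_uf$ for as long as its variation is positive. Pruning commutes with shifts, and $P_uP_v=P_{u+v}$. Apart from the rule fixing the sum, it is the elimination procedure of the box-ball system [21, 12].

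For $u\le\min d_k$, the path $Y_uf$ is constant during the first $u$ units of height of each segment, and then follows $f$. By Proposition 2.1(b), $Y_uf$ is therefore a time change of $P_uf$ for every $u$ at which the latter is defined. So the bars are the levels at which pairs of turning points disappear, and $p'=-2n$ between bars. Applying this to the zigzag with the shape of $Y_vf$, for small $v$, proves (1) for every $f\in\mathcal C_\lambda$.

Suppose the positive bars $h_1>\dots>h_g$ of a zigzag are distinct. At level $h_i$ exactly one pair disappears, at a point $\theta_i\in\mathbb T$ where two or three listed points coincide. The point $\theta_1$ is also the midpoint of the last falling segment, which does not move for $h_2\le u<h_1$. We take this as the definition of $\theta_1$ when $\lambda=0$.

The construction in the introduction is pruning run backwards. Thus $\theta\mapsto Z(h,\theta)$ is a bijection from $\mathbb T^g$ onto the zigzags with barcode $h$. It is continuous in $(h,\theta)$, because the sorted list varies continuously even when an inserted pair crosses a turning point. Also
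$$R_sZ(h,\theta)=Z(h,\theta+s),\qquad P_uZ(h,\theta)=Z_u(h,\theta).\tag{3}$$

The next lemma is a version of the finite-dimensional linearization of [11, 9]. We prove it directly, since passing to the limit depends on our choice of coordinates.

**Lemma 2.2** *If $h_1>\dots>h_g>0$ and $p(a)>0$, then $T_aZ(h,\theta)=Z(h,\theta+\omega(a))$.*

**Proof:** We first compute $T_af$ from a list for $f$, reduced or not. Let $r_k\in[0,a]$ be the distance, at time $\xi_k$, from $f-Y_af$ to the end of $[-a/2,a/2]$ towards which the $k$-th segment moves. Then
$$m_k:=d_k\wedge r_k,\qquad r_{k+1}=a-r_k+m_k.\tag{4}$$
Conversely, a periodic solution of (4) in $[0,a]$ determines $Y_af$: it is constant during the first $m_k$ units of the $k$-th segment and follows $f$ afterwards. So $T_af$ is a zigzag of variation $\ell$, with list and heights
$$\tilde\xi_k=\xi_k+m_k/\ell,\qquad\tilde d_k=d_k-m_k+m_{k+1}.$$
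Its $k$-th segment has the direction of the $k$-th segment of $f$. Summing over a period,
$$\sum\tilde\xi_k=\sum\xi_k+1-p(a)/\ell.\tag{5}$$

Now let $f=Z(h,\theta)$, with its reduced list of $2g$ points, so that $\min d_k=h_g$. Put
$$b:=a\wedge h_g,\qquad\sigma(u):=p(a)\int_0^{a\wedge u}p(v)^{-2}\,dv.$$
By (4), $r_{k+1}\ge a\wedge d_k$. Hence all the $r_k$, $m_k$ and $\tilde d_k$ are at least $b$. In particular, $T_a$ preserves the number of turning points.

For $u\le b$, the relations (4) remain true if we subtract $u$ from $a$ and from all the $d_k,r_k,m_k$. So $T_{a-u}P_uf$ has heights $\tilde d_k-u$, as does $P_uT_af$. Their lists therefore differ by a shift. By (5), the sum for the second exceeds the sum for the first by
$$p(a)\Big(\frac1{p(u)}-\frac1\ell\Big)=2g\,\sigma(u).$$
Thus, as an identity between lists,
$$P_uT_af=R_{\sigma(u)}T_{a-u}P_uf\qquad(0\le u\le b).\tag{6}$$

If $a<h_g$, take $u=a$. No pair has yet disappeared on either side, and $P_aT_af=R_{\sigma(a)}P_af$. The lemma follows from (3).

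Otherwise take $u=h_g$. The right side of (6) has $2g-2$ turning points after reduction. So exactly one pair of $T_af$ disappears at level $h_g$. To locate it, use the letters $\xi,d,r,m,\tilde\xi$ for the unreduced list of $P_{h_g}f$ and the width $a-h_g$. For some $k$ we have $d_k=0$ and $\xi_k=\xi_{k+1}=\theta_g$, so $\tilde\xi_k=\theta_g$. There are two cases.

- If $m_{k-1}=d_{k-1}$, then $\tilde\xi_{k-1}=\theta_g$.
- If not, then $r_k=a-h_g$ and $r_{k+1}=0$, so $\tilde\xi_{k+1}=\theta_g$.

In both cases two listed points lie at $\theta_g$. By (6), the last phase of $T_af$ is $\theta_g+\sigma(h_g)$.

By induction on $g$, the zigzag $T_{a-h_g}P_{h_g}f$ has bars $h_i-h_g$ and phases $\theta_i+\sigma(h_i)-\sigma(h_g)$, for $i<g$. Since $\sigma(h_i)=\omega_i(a)$, identity (6) completes the proof. $\square$

For $n\ge1$ and $\ell>\lambda$, let $\mu_{n,\ell}$ be the law of the *uniform zigzag*. Its $n$ rising heights and its $n$ falling heights are independent uniform partitions of $(\ell+\lambda)/2$ and $(\ell-\lambda)/2$, and it is shifted by an independent uniform angle. For a random path, let $\mathcal F_u$ be generated by $n(u)$ and $(p(v);0<v\le u)$.

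**Lemma 2.3** *Let $f$ have law $\mu_{n,\ell}$.*

*(a) The barcode has a density proportional to $\prod_{i=2}^np(h_i)$ on the simplex $\{h_1>\dots>h_n>0,\ \lambda+2\sum h_i=\ell\}$. The phases are independent and uniform, and independent of the barcode.*

*(b) Given $\mathcal F_u$, on the event $n(u)\ge1$, the zigzag $P_uf$ has law $\mu_{n(u),p(u)}$.*

**Proof:** Let $M_n$ be the measure on zigzags given by Lebesgue measure on
$$\{d\in(0,\infty)^{2n}:d_1-d_2+\dots-d_{2n}=\lambda\}$$
together with a uniform shift. Its conditional law given $\ell$ is $\mu_{n,\ell}$. The measure $M_1$ is proportional to $dh_1\,d\theta_1$.

For $n\ge2$, the smallest height $d_k=h_n$ is almost everywhere unique. The zigzag $f^*=P_{h_n}f$ has one merged segment of height $d_{k-1}+d_{k+1}-2h_n$, and its other heights are $d_j-h_n$. The point $\theta_n$ lies $x=d_{k-1}-h_n$ units along the merged segment.

The change of variables from $d$ to $h_n$, $x$ and the heights of $f^*$ is linear, with a Jacobian that does not depend on $k$. Given the heights, the shift of $f^*$ is still uniform. As $k$ and $x$ vary, $\theta_n$ runs over all the segments of $f^*$, with $dx=p(h_n)\,d\theta_n$. So the image of $M_n$ is proportional to
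$$p(h_n)\,dh_n\,d\theta_n\,M_{n-1}(df^*).$$
By induction, $M_n$ is proportional to $\prod_{i=2}^np(h_i)\,dh\,d\theta$. This gives (a) for almost every $\ell$. It then holds for every $\ell$, because both laws depend continuously on $\ell$.

For (b), condition on $n(u)$ and the bars not exceeding $u$. This fixes $p$ on $[0,u]$, and is the same as conditioning on $\mathcal F_u$. The factors $p(h_i)$ with $i>n(u)$ become constants. The remaining factors and phases are those which (a) assigns to $\mu_{n(u),p(u)}$. $\square$

### 2.2 Continuous case: passage to the limit

**Theorem 2.4** *Let $h_1>h_2>\dots\to0$. For every $\theta\in\mathbb T^{\mathbb N}$, the shape $\Phi_h(\theta):=\lim_{u\downarrow0}[Z_u(h,\theta)]$ exists. The map $\Phi_h$ induces a homeomorphism from $\mathbb T^{\mathbb N}$, modulo constant sequences, onto the set of all shapes with barcode $h$. If $p(a)>0$, then*
$$T_a\Phi_h(\theta)=\Phi_h(\theta+\omega(a)).$$

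**Proof:** By (3), $Y_v[Z_u]=[Z_{u+v}]$, so $d(Z_u,Z_{u+v})\le v/2$. The limit therefore exists uniformly in $\theta$, and $\Phi_h$ is continuous. By Proposition 2.1, $\Phi_h(\theta)$ has barcode $h$, and $Y_u\Phi_h(\theta)=[Z_u(h,\theta)]$. Hence $\Phi_h(\theta)=\Phi_h(\theta')$ if and only if $Z_u(h,\theta)$ and $Z_u(h,\theta')$ differ by a shift for every $u$. By (3), this means that $\theta-\theta'$ is constant.

Let $f$ have barcode $h$, and let $z_u$ be a zigzag with the shape of $Y_uf$. For $v<u$, the zigzag $z_u$ is a shift of $P_{u-v}z_v$. So the *relative phases*
$$\alpha_i:=\theta_i(z_u)-\theta_1(z_u),\qquad u<h_i,$$
do not depend on $u$. Since $d(f,z_u)\le u/2$, we get $[f]=\Phi_h(\alpha)$. The induced map is thus a continuous bijection from a compact space onto a metric space, hence a homeomorphism.

Finally, for $u<a\wedge h_1$, Lemma 2.2 gives
$$T_{a-u}Z_u(h,\theta)=R_{-\sigma(u)}Z_u(h,\theta+\omega(a)),\qquad\sigma(u)=p(a)\int_0^u\frac{dv}{p(v)^2}.\tag{7}$$
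Let $u\downarrow0$ and use Proposition 2.1(a). $\square$

**Proof of Theorem 1.2(b):** We first check that phases are unique. If $\theta$ and $\theta'$ are phases of $f$, then $\theta'=\theta+s$ by Theorem 2.4, and so $R_sf=f$. If $s\ne0$ in $\mathbb T$, then $f$ is invariant under $R_{1/m}$ for some $m\ge2$. So is $Y_uf$, and $m$ divides $n(u)$ for all $u$. This is impossible, since $n(h_2)=1$.

The assertion on $R_s$ follows from (3). If $Z_u(h,\theta)\to f$ uniformly, the left side of (7) tends uniformly to $T_af$. Since $\sigma(u)\to0$, so does $Z_u(h,\theta+\omega(a))$. The barcode of $T_af$ is $h$ by Theorem 2.4. $\square$

**Remark:** The map $(h,\theta)\mapsto\lim Z_u(h,\theta)$ is Borel and injective on the Borel set where the limit exists. So the regular paths form a Borel set, on which the phases are Borel functions.

## 3 Phase decomposition for Brownian bridges

We now prove Theorem 1.2(a). We first find the law of the relative phases, which depend only on the shape of $B$. We then recover the time parametrization.

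### 3.1 The pruned bridge is a uniform zigzag

Call $u>0$ *admissible* if it is almost surely not a bar of $B$. All but countably many $u$ are admissible.

**Proposition 3.1** *Let $u$ be admissible. Given $\mathcal F_u$, on the event $n(u)\ge1$, the shape $[Y_uB]$ is distributed as the shape of a zigzag with law $\mu_{n(u),p(u)}$.*

**Proof:** Let $f_N$ have law $\mu_{N,\ell}$ with $\ell=\sqrt{2N}$. Before the random shift, the time and the level of its $j$-th local minimum are
$$\frac{(\ell+\lambda)U_j+(\ell-\lambda)U_j'}{2\ell}\qquad\text{and}\qquad\frac{(\ell+\lambda)U_j-(\ell-\lambda)U_j'}{2}.\tag{8}$$
Here $U_j$ and $U_j'$ are the order statistics of two independent uniform samples of size $N-1$. The processes $\sqrt N(U_{\lfloor Nt\rfloor}-t)$ and $\sqrt N(U'_{\lfloor Nt\rfloor}-t)$ converge to independent standard bridges, and the largest height of a segment tends to $0$ in probability. As the law of $B$ is shift invariant, $f_N$ converges in law to $B$.

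Let $G$ and $H$ be bounded and continuous, and let $v_1,\dots,v_r\in(0,u]$. By Lemma 2.3(b),
$$\mathbb E\Big[G\big(n(u),p(v_1),\dots,p(v_r)\big)\Big(H([Y_uf])-\int H([z])\,\mu_{n(u),p(u)}(dz)\Big);\ n(u)\ge1\Big]=0$$
for $f=f_N$. By (1) and Proposition 2.1, the integrand is continuous at every path which does not have $u$ as a bar. So the identity also holds for $f=B$. $\square$

**Corollary 3.2** *The barcode of $B$ is almost surely strictly decreasing. The relative phases $\alpha_2,\alpha_3,\dots$ are independent and uniform, and independent of the barcode. For admissible $u$, given $\mathcal F_u$ with $n=n(u)\ge2$, the vector $(h_1,\dots,h_n)$ has a density on the simplex*
$$\Big\{h_1>\dots>h_n>u,\ \lambda+2\sum_{i\le n}(h_i-u)=p(u)\Big\}.$$

**Proof:** The barcode is determined by $\mathcal F_u$ and the bars of $Y_uB$. Apply Proposition 3.1 and Lemma 2.3(a). Then let $u\downarrow0$, noting that $n(u)\to\infty$ because $B$ is monotone on no interval. $\square$

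### 3.2 Recovering the time parametrization

For $u<h_1$, let $L_u(t)$ be the variation of $Y_uB$ on $[0,t]$. Extend $\varphi_u:=L_u/p(u)$ from $[0,1]$ to a time change, and define the zigzag $z_u$ by
$$Y_uB=z_u\circ\varphi_u.$$
The next lemma rests on the law of large numbers for truncated variation [13]. We include the short argument.

**Lemma 3.3** *Almost surely, $z_u\to B$ uniformly as $u\downarrow0$.*

**Proof:** Let $W$ be a Brownian motion. Let $y$ solve the reflection problem of width $u$ with $y_0=W_0$, and let $A_u(t)$ be its variation on $[0,t]$. By Itô's formula,
$$(W_t-y_t)^2=2\int_0^t(W-y)\,dW+t-uA_u(t).$$
So $\mathbb E(uA_u(t)-t)^2=O(u^2)$, and $uA_u(t)\to t$ almost surely along $u=1/k$. By absolute continuity, the same holds for $B$ when $t\le1/2$.

Changing the initial value of $y$ changes its variation by at most $u$ (see the Appendix). Hence $uL_u(t)\to t$ along $u=1/k$ for $t\le1/2$, and then for $t\le1$ by shift invariance.

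The quantity $L_u(t)$ is monotone in $t$. By Proposition 2.1(b) and the description of $Y_u$ on zigzags, it is also monotone in $u$. Therefore $\varphi_u(t)\to t$ uniformly as $u\downarrow0$. Since $\|z_u\circ\varphi_u-B\|\le u/2$, the lemma follows. $\square$

The zigzags $z_u$ have compatible relative phases, but they might still drift around the circle as $u\downarrow0$. The rule fixing the sum of the turning points prevents this.

**Lemma 3.4** *Almost surely, $\theta_1(z_u)$ converges in $\mathbb T$ as $u\downarrow0$.*

**Proof:** For a zigzag with a reduced list of $2n$ points, define the discrepancy
$$D:=\max_k(2n\xi_k-k)-\min_k(2n\xi_k-k).$$
It is invariant under shifts. Write $D(w)$ for the discrepancy of $z_w$.

Fix $v<u<h_1$. For $w\in[v,u]$, let $X(w)$ be the point of $P_{w-v}z_v$ that corresponds to time $0$ of $Y_wB$. Then $X$ is continuous, $X(v)=0$, and $P_{w-v}z_v=R_{X(w)}z_w$. By (3),
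$$\theta_1(z_v)=\theta_1(z_u)+X(u).$$

We bound the speed of $X$ between two consecutive bars. Let $\xi_k(w)$ be the turning points of $P_{w-v}z_v$, and put $\delta_k=\xi_{k+1}-\xi_k$. From $(p\delta_k)'=-1$ and $p'=-2n$ we get
$$p\delta_k'=2n\delta_k-1.$$
So $p\xi_k'-(2n\xi_k-k)$ does not depend on $k$. Since the $\xi_k'$ sum to zero over a period, $|p\xi_k'|\le D$.

Write $X=\xi_k+x$ with $0\le x<\delta_k$. Reflection removes the beginning of each segment. Thus, while $x>0$, we have $(px)'=-1$, and so $px'=2nx-1\in[-1,D]$. Once $x=0$, it stays zero until the next bar. Altogether,
$$|X(u)|\le\int_v^u\frac{2D(w)+1}{p(w)}\,dw.\tag{9}$$

It remains to show that this integral converges at $0$. The order statistics of $n-1$ uniform variables satisfy $\mathbb E\max_j|U_j-j/n|\le C/\sqrt n$. By (8), and because maxima and minima interlace, the mean of $2D+1$ under $\mu_{n,\ell}$ is at most $C'\sqrt n$, uniformly in $\ell$. Proposition 3.1 applies to almost every $w$. With the Cauchy–Schwarz inequality it gives
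$$\mathbb E\int_0^1\frac{2D+1}{p}1_{\{p>\lambda+1\}}\,dw\le C'\,\mathbb E\int_0^1\frac{\sqrt n}{p}1_{\{p>1\}}\,dw\le C'\,\mathbb E\Big(\int_0^1\frac{n}{p^2}1_{\{p>1\}}\,dw\Big)^{1/2}.$$
The last integral is at most $1/2$, because $(1/p)'=2n/p^2$. As $p(w)\to\infty$ when $w\downarrow0$, the integrand in (9) is almost surely integrable near $0$. $\square$

**Proof of Theorem 1.2(a):** Let $\theta_1:=\lim\theta_1(z_u)$ and $\theta_i:=\theta_1+\alpha_i$. Then $z_u=R_{\varepsilon(u)}Z_u(h,\theta)$ with $\varepsilon(u)\to0$. By Lemma 3.3, $B$ is regular with phases $\theta$.

Let $U$ be uniform and independent of $B$. Since $R_UB$ has the law of $B$, the triple $(h,\alpha,\theta_1)$ has the law of $(h,\alpha,\theta_1+U)$. So $\theta_1$ is uniform and independent of $(h,\alpha)$. Corollary 3.2 completes the proof. $\square$

For $\lambda=0$, the Vervaat transform forgets exactly the common rotation of the phases. Combining Theorems 1.1 and 1.2 gives the following.

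**Corollary 3.5** *The Brownian excursion is a measurable function of its barcode and its relative phases $\alpha_2,\alpha_3,\dots$. These phases are independent and uniform, and independent of the barcode.*

**Remark:** The law of the barcode is the classical half of the decomposition. It is governed by the branching structure of Brownian extrema found by Neveu and Pitman [16]. Our proofs do not need it.

## 4 Study of Pitman's transform

In Sections 4.1 and 4.2, $\lambda>0$. We show that the frequencies $\omega_i$ have no resonances, and deduce Theorem 1.3. We then return to the Vervaat transform.

### 4.1 The frequencies are not resonant

**Lemma 4.1** *For every nonzero, finitely supported sequence $k$ of integers, the variable $k\cdot\omega=\sum k_i\omega_i$ computed from $B$ has an absolutely continuous law.*

**Proof:** Let $k$ be supported in $\{1,\dots,r\}$. Take an admissible $u$, and condition on $\mathcal F_u$ with $n=n(u)>r$. These events exhaust the probability space as $u\downarrow0$.

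Put $q_j:=p(h_j)$ for $j\le n$ and $q_{n+1}:=p(u)$. Then $q_1=\lambda$ and $q_{n+1}$ are fixed. Reading $u$ for $h_{n+1}$, we have
$$q_{j+1}-q_j=2j(h_j-h_{j+1}),\qquad\int_{h_{j+1}}^{h_j}\frac{dv}{p(v)^2}=\frac1{2j}\Big(\frac1{q_j}-\frac1{q_{j+1}}\Big).$$
By the first identity, $q_2,\dots,q_n$ are affine coordinates on the simplex of Corollary 3.2. So $(1/q_2,\dots,1/q_n)$ has a joint density. With $K_j:=k_1+\dots+k_j$, the second identity gives
$$k\cdot\omega=c+\frac\lambda2\sum_{j=2}^n\Big(\frac{K_j}j-\frac{K_{j-1}}{j-1}\Big)\frac1{q_j},$$
where $c$ is $\mathcal F_u$-measurable.

If all the coefficients vanished, $K_j/j$ would be constant for $j\le n$. As $K_{r+1}=K_r$, this constant would be zero, forcing $k=0$. Hence $k\cdot\omega$ has a conditional density. $\square$

### 4.2 Invariants and convergence to equilibrium

**Proof of Theorem 1.3:**

**(a).** By Lemma 4.1, almost surely $k\cdot\omega\notin\mathbb Z$ for all $k\ne0$. By Weyl's criterion, the rotation of $\mathbb T^{\mathbb N}$ by $\omega$ is then uniquely ergodic. The remaining assertions follow from Theorem 1.2 and Fubini's theorem.

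**(b).** Since $R_UX$ is almost surely regular, so is $X$. Its pair $(h,\alpha)$ has a density $\rho$ with respect to the law $\nu$ of the same pair for $B$. Conditioning $X$ on $\{\rho\le K\}$, for large $K$, changes the laws of all the $T^mX$ and of the claimed limit by a uniformly small amount in total variation. So we may assume that $\rho$ is bounded.

The map $T$ acts on $(h,\alpha)$ by a bijection preserving $\nu$. Hence the same bound holds for the density of $(h,\alpha)$ under each $T^mX$, and under the claimed limit.

A bounded continuous functional of a regular path can be written as $G(h,\alpha,\theta_1)$. It is continuous in $\theta_1$, because changing $\theta_1$ with $\alpha$ fixed shifts the path. So $G\in L^1(\nu;C(\mathbb T))$. The functions $A(h)e^{2\pi i\,k\cdot\theta}$, with $A$ bounded and measurable, span a dense subspace of this space. By the uniform bound on the densities, it suffices to prove convergence for these functions.

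For such a function, the expectation under $T^mX$ is
$$\mathbb E\big[A(h)\,e^{2\pi i\,k\cdot\theta}\,e^{2\pi i\,m\,k\cdot\omega}\big],$$
where $h,\theta,\omega$ are those of $X$. For $k=0$ this equals $\mathbb EA(h)$. For $k\neq0$ it is, by Lemma 4.1, the Fourier transform at $m$ of an absolutely continuous complex measure. It therefore tends to $0$. These are the values under the claimed limit.

**(c).** By Theorem 2.4, $[T^mf]=\Phi_h(\theta+m\omega)$ for some $\theta$. By unique ergodicity, the sequence $\theta+m\omega$ is equidistributed for every $\theta$. The map $\Phi_h$ is continuous, and it sends Haar measure to the conditional law of $[B]$ given $h$. $\square$

**Remark:** Each ergodic component of $T$ has pure point spectrum, so none is mixing. The convergence in (b) arises because different components rotate at different speeds, a mechanism known as Keplerian shear [19]. Theorem 1.2 also embeds $T$ in the measure-preserving flow $\theta\mapsto\theta+s\omega$, defined almost surely for each real $s$. In particular, Pitman's transform of the bridge has measure-preserving roots of all orders.

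### 4.3 The Vervaat transform of bridges and of Brownian motion

**Proof of Corollary 1.4:** Let $X=R_SB$, where $S$ is any random angle, possibly depending on $B$. For an independent uniform $U$, the angle $U+S$ is uniform and independent of $B$. So $R_UX$ has the law of $B$. Moreover, $X$ and $B$ have the same barcode. By Theorems 1.3(b) and 1.2(a), $T^mX$ converges in law to $B$. Take $S=-\tau$. $\square$

The proof also covers the first passage bridge, which is a random shift of $B$ by [3]. For paths with a negative endpoint, put $Tf:=-T(-f)$, which is reflection in the past infimum.

**Corollary 4.2** *Let $W$ be a Brownian motion on $[0,1]$, extended with periodic increments. Then $T^mV(W)$ converges in law to $W$. So does $T^mQ(W)$, where $Q$ is the quantile transform.*

**Proof:** Condition on $W_1$, which is almost surely nonzero. Apply the preceding argument to $W$ or $-W$, and use dominated convergence. The second assertion follows because $Q(W)$ and $V(W)$ have the same law [2]. $\square$

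## 5 Appendix: Facts on two-sided reflection

The map $Y_a$ is the periodic play operator of hysteresis theory, and the facts below are standard in substance [5]. We use the classical existence of a solution of the reflection problem on $[0,\infty)$, for any continuous $f$ and any initial value of $f-y$ in $[-a/2,a/2]$.

**Proof of Proposition 2.1:**

**(a).** Let $y$ and $\tilde y$ solve the reflection problems for $(f,a)$ and $(g,b)$, and put $\varepsilon:=\sup|f-g|+|a-b|/2$. Where $y-\tilde y>\varepsilon$, we have $f-y<a/2$ and $g-\tilde y>-b/2$. So $y-\tilde y$ is nonincreasing there. Likewise, it is nondecreasing where it is less than $-\varepsilon$.

Take first $(g,b)=(f,a)$. Then the difference of two solutions moves monotonically towards $0$, and stays there if it arrives. In particular, their variations differ by at most $a$. Also, $(f-y)(1)$ is a continuous function of $(f-y)(0)$, mapping $[-a/2,a/2]$ into itself. A fixed point gives a solution in $\mathcal C_\lambda$.

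In general, if $y-\tilde y$ is periodic and exceeds $\varepsilon$ at some time, then it is nonincreasing at all earlier times, hence constant. The same holds if it falls below $-\varepsilon$. So $\|y-\tilde y\|\le\varepsilon$, which gives uniqueness and the stated bound. The defining conditions are preserved by time changes.

**(b).** Let $y=Y_bf$ and $z=Y_ay$. Then $|f-z|\le(a+b)/2$. On an interval where $y$ is nonincreasing, so is $z$. Indeed, an increase of $z$ after a time $s$ would give a time $t>s$ with $y(t)=z(t)+a/2>z(s)+a/2\ge y(s)$.

Thus $z$ increases only when both $y-z=a/2$ and $f-y=b/2$. Decreases are symmetric, so $z=Y_{a+b}f$.

**(c).** Between an increase and a decrease of $y=Y_uf$, the path $f$ moves by at least $u$. So $y$ is piecewise monotone. At the end of each rising piece of $y$ we have $f=y+u/2$, and at the end of each falling piece $f=y-u/2$. These times give $2n(u)$ alternating moves of $f$ larger than $u$.

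Conversely, if $f$ rises or falls by more than $u$ over an interval, then $y$ moves strictly in the same direction. This proves the characterization. It implies $n_f(u+2\varepsilon)\le n_g(u)$ whenever $d(f,g)<\varepsilon$, and hence the bound on the bars.

**(d).** Separability is inherited from $\mathcal C_\lambda$. A Cauchy sequence of shapes has a subsequence with summable successive distances. Choosing representatives one after another makes them uniformly Cauchy, which proves completeness.

Let zigzags $z$ and $\tilde z$ have the same shape. By (c), they have equally many turning points. If $\tilde z\circ\varphi$ is uniformly close to $z$, it has a local extremum near each turning point of $z$, of the same type and with nearly the same value. These account for all its local extrema. So the cyclic sequences of signed heights of $z$ and $\tilde z$ agree, and the two zigzags differ by a shift. The converse is clear. $\square$
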